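\documentclass[11pt,a4paper]{article}

\usepackage{jheppub}
\usepackage{booktabs}

\newcommand{\OSM}{\mathrm{OSM}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cA}{\mathcal{A}_{\rm E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{
Flavour entanglement of arbitrary regions in finite-density D3--D7:
sharp shape bounds and the failure of weighted open-string areas
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We ask whether any weighting of the open string metric (OSM) can turn its
minimal areas into the flavour entanglement entropy of the massless
finite-density D3--D7 system at zero temperature. Bare areas are known to
fail. We show that every weighted area fails, as does every minimised
non-negative functional of the position and normal of a bulk surface.
The argument rests on an exact formula for the leading flavour entropy of
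an arbitrary region. It is a weighted area of the closed-string
Ryu--Takayanagi (RT) surface, with a weight determined by the open string
coupling. Its volume term is half the residual entropy density \(s_0\)
times the Euclidean area of that surface. Per unit volume this term
always exceeds \(s_0\). For convex regions it lies between
\((3\pi/8)s_0\) and \(\Gamma(1/6)^2s_0/[12\,\Gamma(2/3)^2]\), so the ball
and the strip studied by Chang, Karch and Uhlemann are the two extreme
shapes. For unions of strips it is unbounded, and no minimal-surface
prescription approximates it within any constant factor. The failure is
already visible for two strips of width \(1.4\,q^{-1/3}\), where \(q\) is
the reduced density: their flavour mutual information is negative.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:introduction}

Fundamental matter enters holographic gauge theories through probe branes
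\cite{Maldacena,KarchKatz}. Its leading contribution to the entanglement
entropy (EE) is the first-order change of the Ryu--Takayanagi (RT) area
\cite{RT} under the backreaction of the branes \cite{ChangKarch}. In
suitable static states the same quantity follows from a replica variation
of the brane action \cite{KarchUhlemann}. For the finite-density D3--D7
system, Chang, Karch and Uhlemann (CKU) evaluated it for a ball and for a
strip \cite{CKU}. They found two different volume coefficients, both
larger than the entropy density of the state.

Fluctuations of a probe brane propagate in the open string metric (OSM)
\cite{SeibergWitten}. Ref.~\cite{BBM} proposed to obtain the flavour EE
from minimal surfaces in that metric, and ref.~\cite{PRG} has recently
extended the proposal to mutual information and other mixed-state
measures. Such a prescription would be valuable, because it needs no
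backreaction.

Okabayashi tested the proposal against the CKU result \cite{Oka1}. The
bare OSM area saturates for wide strips and grows like an area for large
balls, so it misses the volume terms. A later comparison in an
electrically driven state reached the same verdict for two bare area
prescriptions \cite{Oka2}. Both papers leave open whether a more general
functional of open-string data could succeed. The test of
ref.~\cite{Oka1} cannot settle this. The bare area has no volume term
because its transverse area density vanishes in the infrared, and a
position-dependent weight can remove that feature.

The purpose of this paper is to settle the question for all weights at
once. To do so we first extend the benchmark from two shapes to all
shapes. Let \(q\) be the reduced charge density, \(s_0\) the
zero-temperature entropy density and \(\Delta S(A)\) the
density-dependent part of the leading flavour EE of a region \(A\). Let
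\(\cA(A)\) be the area of the vacuum RT surface of \(A\), measured in the
\emph{flat} metric \(d\vec x^{\,2}+dz^2\) of the Poincar\'e half-space.
We obtain three results.
\begin{enumerate}
\item For every smooth region, of any size,
\[
\tfrac12 s_0\,\cA(A)-\sigma|\partial A|
\le\Delta S(A)\le\tfrac12 s_0\,\cA(A),
\]
with an explicit constant \(\sigma\propto q^{2/3}\). The lower bound
gives the volume and area terms of a large region exactly.
\item The volume coefficient in units of \(s_0\), namely
\(\nu(A)=\cA(A)/(2|A|)\), exceeds one for every region and has no upper
bound. For convex regions,
\[
\frac{3\pi}{8}\le\nu(A)<\frac{\Gamma(1/6)^2}{12\,\Gamma(2/3)^2}.
\]
The lower value is attained only by balls. The upper value is that of the
strip and cannot be lowered.
\item No minimised surface functional with a non-negative integrand,
and in particular no weighted OSM area, reproduces the flavour EE\@. One
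that has the correct volume term for balls has the wrong one for every
other convex shape. None is correct within a constant factor on all
unions of strips.
\end{enumerate}
The answer to the question of refs.~\cite{Oka1,Oka2} thus has a negative
and a positive part. Open-string data do determine a weighted area equal
to the flavour EE, and we give the weight in closed form. But that area
has to be evaluated on the closed-string RT surface, and it cannot be
replaced by a minimum of its own.

Several ingredients are borrowed. The linearised backreaction is that of
CKU\@. Subadditivity of minimal areas is the cut-and-paste argument of
Headrick and Takayanagi \cite{HeadrickTakayanagi}. The shape independence
of the density of a subadditive quantity is a classical theme of
statistical mechanics \cite{RobinsonRuelle}, and we use the packing idea
of Lebowitz and Lieb \cite{LebowitzLieb}. Concavity of minimal graphs
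over convex domains is due to Han, Shen and Wang \cite{HSW}. The closest
geometric inequalities we know bound the Euclidean area in the Poincar\'e
ball \cite{MinSeo}, or the renormalised hyperbolic area
\cite{Bernstein,Nguyen}, in terms of the size of the ideal boundary. To
our knowledge, the sharp comparison of \(\cA(A)\) with the enclosed volume
\(|A|\) is new.

Section~\ref{sec:setup} describes the state and the class of
prescriptions under test. Section~\ref{sec:benchmark} derives the flavour
EE of an arbitrary region. Sections~\ref{sec:convex} and \ref{sec:strips}
treat convex regions and unions of strips. Section~\ref{sec:comparison}
confronts the prescriptions with these results, and
section~\ref{sec:discussion} discusses their scope.
Appendices~\ref{app:area}--\ref{app:functions} contain the area
coefficient, the required facts about minimal graphs and two auxiliary
functions. All decimals quoted are values of closed-form expressions.

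\section{Finite-density D3--D7 and weighted open-string areas}
\label{sec:setup}

We work with \(N_f\ll N_c\) massless D7-branes in \(\AdS_5\times S^5\) at
zero temperature, in the conventions of refs.~\cite{CKU,Oka1}. The AdS
radius and \(2\pi\alpha'\) equal one, \(T_0\) is the effective
five-dimensional brane tension and \(t_0=16\pi G_NT_0\) is the probe
parameter. The background metric and worldvolume field are
\begin{equation}
ds^2=\frac{-dt^2+d\vec x^{\,2}+dz^2}{z^2},
\qquad
A_t'(z)=\frac{qz}{\sqrt{H(z)}},
\qquad
H(z)=1+q^2z^6,
\end{equation}
with \(q>0\). The state has a residual entropy density \cite{KSS,CKU}
\begin{equation}
s_0=\pi T_0\,q .
\end{equation}
The OSM \(G=g-Fg^{-1}F\) and the open string coupling
\(G_s=g_s[\det G/\det(g+F)]^{1/2}\) \cite{SeibergWitten} are
\begin{equation}
ds^2_{\OSM}=\frac{1}{z^2}
\left[d\vec x^{\,2}+\frac{-dt^2+dz^2}{H}\right],
\qquad
\frac{g_s}{G_s}=\sqrt{H}.
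\label{eq:osm}
\end{equation}

\subsection{Minimal-surface prescriptions}
\label{sec:prescriptions}

We describe surfaces in a constant-time slice using the flat metric
\(d\vec x^{\,2}+dz^2\). Throughout, \(dA\) is the flat area element,
\(N\) is the flat outward unit normal and
\begin{equation}
u=N\cdot\partial_z .
\end{equation}
The volume of a boundary region is \(|A|\), and its surface area is
\(|\partial A|\).

By a \emph{minimal-surface prescription} we mean a rule
\begin{equation}
\cS_\epsilon(A)=\inf_W
\left[
\int_{\partial W\cap\{z>\epsilon\}}{\cal F}(z,N)\,dA
+\int_W p(z)\,d^3x\,dz
\right],
\qquad
{\cal F}\ge0,\quad p\ge0 .
\label{eq:prescription}
\end{equation}
The infimum runs over bulk regions \(W\subset\{z>\epsilon\}\) whose face
on the cutoff surface \(z=\epsilon\) is \(A\). The functions \({\cal F}\)
and \(p\) are locally bounded and otherwise arbitrary. In particular,
they may depend on \(q\) in any way. The region \(W\) may reach an
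infrared end of the geometry, where its face is counted with any
non-negative weight. The OSM area with weight \(\Omega(z)\ge0\) is the
case
\begin{equation}
{\cal F}=\frac{\Omega(z)}{z^3}\sqrt{u^2+\frac{1-u^2}{H}},
\qquad p=0 .
\end{equation}
The choice \(\Omega=1\) is the bare area of ref.~\cite{Oka1}. The class
also contains every power of the open string coupling, every conformal
frame of the OSM and every other homogeneous effective metric.

We shall use only translation invariance and two inequalities,
\begin{align}
\cS_\epsilon(A\cup A')&\le\cS_\epsilon(A)+\cS_\epsilon(A'),
\label{eq:subadd}\\
0\le\cS_\epsilon(A)&\le C_\epsilon\left(|A|+|\partial A|\right).
\label{eq:crude}
\end{align}
For the first, let \(W\) and \(W'\) be admissible for \(A\) and \(A'\).
Then \(W\cup W'\) is admissible for \(A\cup A'\), and each piece of its
boundary is a piece of \(\partial W\) or \(\partial W'\) with the same
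outward normal \cite{HeadrickTakayanagi}. For the second, take
\(W=A\times(\epsilon,2\epsilon)\).

A renormalised prescription \(\cS\) is obtained by subtracting local terms
on \(\partial A\) and sending \(\epsilon\to0\). If \(A\) and \(A'\) are a
positive distance apart, these terms cancel in eq.~\eqref{eq:subadd}.
Thus \(\cS\) is subadditive on separated regions in every scheme.

\section{Benchmark: flavour entanglement of an arbitrary region}
\label{sec:benchmark}

The leading flavour EE, \(S_\fl^{(1)}(A)\), is the term linear in \(t_0\)
at fixed \(A\). We write \(\Delta S\) for its difference from the value
at \(q=0\). Statements about large regions refer to this term. For any
one finite region it is the dominant flavour correction once \(t_0\) is
small enough, so the uncontrolled deep infrared of the backreacted
geometry plays no role.

\subsection{The RT surface in the flat metric}

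Let \(A\subset\mathbb R^3\) be bounded with smooth boundary, and let
\(\gamma\) be its RT surface in hyperbolic space \(\mathbb H^4\). We use
the standard existence and regularity results
\cite{Anderson,HardtLin,Lin,HanJiang}. The surface \(\gamma\) is smooth,
encloses a bounded region \(W\) together with \(A\), and extends as a
\(C^2\) hypersurface to \(z=0\), which it meets orthogonally along
\(\partial A\). If there are several minimisers, the formulae below apply
to each. They also apply to unions of parallel strips, per unit
transverse area \(V_2\).

Let \(\kappa=dN\) be the flat shape operator of \(\gamma\). Let
\(\nabla\) and \(\dv\) refer to the metric induced from flat space, and
put \(\tau=\nabla z\). Then
\begin{equation}
|\tau|^2=1-u^2,
\qquad
\nabla\tau=-u\kappa,
\qquad
\nabla u=\kappa\tau,
\qquad
\tr\kappa=\frac{3u}{z}.
\label{eq:basic}
\end{equation}
The first three relations hold on any hypersurface. The last is the
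Euler--Lagrange equation of the hyperbolic area \(\int z^{-3}dA\). For
any function \(\varphi(z)\) they give
\begin{equation}
\dv(\varphi\tau)=\varphi'(1-u^2)-\frac{3\varphi}{z}u^2 .
\label{eq:divphi}
\end{equation}
If \(\varphi(0)=0\), the right-hand side integrates to zero over
\(\gamma\). Taking \(\varphi=z\), and separately applying Gauss's theorem
to \(\partial_z\) in \(W\), we find
\begin{equation}
\int_\gamma u^2\,dA=\frac14\,\cA,
\qquad
\int_\gamma u\,dA=|A|,
\qquad
\text{where}\quad\cA=\int_\gamma dA .
\label{eq:moments}
\end{equation}

\subsection{The open-string weight}

To first order in \(t_0\), the spatial metric found by CKU is
\begin{equation}
ds^2=\frac{1}{z^2}\left[
\left(1+\frac{t_0}{12}\right)dz^2
+\left(1+\frac{t_0}{12}+t_0J(z)\right)d\vec x^{\,2}\right],
\end{equation}
where
\begin{equation}
J(0)=0,
\qquad
J'(z)=\frac{z^3}{3}M(z),
\qquad
M(z)=\int_z^\infty\frac{\sqrt{H(s)}-1}{s^5}\,ds .
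\label{eq:CKU}
\end{equation}
These are eqs.~(8), (9) and (10b) of the arXiv version of
ref.~\cite{CKU} at \(d=4\). The upper limit in \(M\) is their
zero-temperature limit of horizon regularity. The flavour EE is the first
variation of the area of \(\gamma\) in this metric, divided by \(4G_N\)
\cite{ChangKarch,CKU}. This is the only holographic input that we need.

The trace of \(d\vec x^{\,2}\) over the tangent space of \(\gamma\) is
\(3-|\tau|^2=2+u^2\). Hence
\begin{equation}
S_\fl^{(1)}=\frac{\pi T_0}{2}\int_\gamma\frac{dA}{z^3}+\Delta S,
\qquad
\Delta S=2\pi T_0\int_\gamma J\,(2+u^2)\,\frac{dA}{z^3}.
\label{eq:variation}
\end{equation}
The first term is the known zero-density result \cite{ChangKarch,CKU} and
is cut off at \(z=\epsilon\). The second is finite, since \(J=O(z^4)\).
Using eq.~\eqref{eq:divphi} with \(\varphi=J/z^2\) turns it into
\begin{equation}
\Delta S=\frac{2\pi T_0}{3}\int_\gamma zM(z)\,(1-u^2)\,dA .
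\label{eq:DS}
\end{equation}

The dependence on the normal can be removed. Choose
\(\varphi=z^{-3}\int_0^zs^4M\,ds\), so that \(\varphi'+3\varphi/z=zM\).
Eq.~\eqref{eq:divphi} then reads
\(zM(1-u^2)=3\varphi/z+\dv(\varphi\tau)\), and
\(\Delta S=2\pi T_0\int_\gamma(\varphi/z)\,dA\). We integrate by parts
once in the definition of \(\varphi\) and restore the zero-density term.
The result is
\begin{equation}
\boxed{
S_\fl^{(1)}(A)=2\pi T_0\int_\gamma w(z)\,\frac{dA}{z^3},
\qquad
w(z)=\frac{1}{5z}\int_0^z\sqrt{H}\,ds
+\frac{z^4}{5}\int_z^\infty\frac{\sqrt{H}}{s^5}\,ds .
}
\label{eq:weight}
\end{equation}
On radial functions the Laplacian of \(\mathbb H^4\) is
\(z^2\partial_z^2-2z\partial_z\). By eq.~\eqref{eq:osm}, the weight
therefore solves
\begin{equation}
\left(4-\nabla^2_{\mathbb H^4}\right)w=\frac{g_s}{G_s}.
\label{eq:helmholtz}
\end{equation}
The flavour EE is thus an area weighted by a smeared inverse open string
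coupling. One may regard eq.~\eqref{eq:weight} as a scalar reduction of
the Green-function formula of ref.~\cite{ChangKarch}. The weight is
unique. For a ball of radius \(R\), a change \(\delta w\) contributes in
proportion to \(\int_0^R\delta w\,z^{-3}\sqrt{R^2-z^2}\,dz\), and this
Abel transform is injective.

\subsection{Volume and area terms}

Define
\begin{equation}
\Phi(h)=\int_{\gamma\cap\{z=h\}}|\tau|
=3\int_{\gamma\cap\{z>h\}}\frac{u^2}{z}\,dA .
\end{equation}
The two forms agree at regular values of \(z\), by eq.~\eqref{eq:divphi}
with \(\varphi=1\). The second shows that \(\Phi\) is non-increasing,
which is a monotonicity formula of the kind studied in
ref.~\cite{Nguyen}. The first gives \(\Phi(0)=|\partial A|\). Hence
\(0\le\Phi\le|\partial A|\).

Now write \(zM=q-D\), where
\begin{equation}
D(z)=z\int_z^\infty\frac{1+qs^3-\sqrt{1+q^2s^6}}{s^5}\,ds>0 .
\label{eq:D}
\end{equation}
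In eq.~\eqref{eq:DS} we evaluate the constant part with
eq.~\eqref{eq:moments} and the remainder with the coarea formula:
\begin{equation}
\Delta S=\frac{s_0}{2}\,\cA-\frac{2\pi T_0}{3}\int_0^\infty D(h)\,\Phi(h)\,dh .
\label{eq:split}
\end{equation}
The integral of \(D\) is computed in appendix~\ref{app:area}. It follows
that, for every region and every density,
\begin{equation}
\boxed{
\frac{s_0}{2}\,\cA-\sigma|\partial A|\le\Delta S\le\frac{s_0}{2}\,\cA,
\qquad
\sigma=\frac{\pi T_0}{4}B\!\left(\frac23,\frac56\right)q^{2/3},
}
\label{eq:twosided}
\end{equation}
where \(B\) is the Euler beta function.

Under a dilation \(A\to\lambda A\), we have \(\cA\to\lambda^3\cA\) and
\(\Phi(h)\to\lambda^2\Phi(h/\lambda)\). Monotone convergence in
eq.~\eqref{eq:split} then gives
\begin{equation}
\Delta S(\lambda A)=\nu(A)\,s_0\,|\lambda A|
-\sigma\,|\partial(\lambda A)|+o(\lambda^2),
\qquad
\nu(A)=\frac{\cA(A)}{2|A|}.
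\label{eq:large}
\end{equation}
All the shape dependence of the volume term is contained in the
scale-invariant number \(\nu\). The Cauchy--Schwarz inequality and
eq.~\eqref{eq:moments} give \(|A|^2\le\cA\cdot\cA/4\). The inequality is
strict because \(u\) is not constant. Therefore
\begin{equation}
\boxed{\nu(A)>1\quad\text{for every region.}}
\label{eq:nu1}
\end{equation}
The excess over the residual entropy, seen by CKU in two examples, is a
general property of the state.

For a ball, \(\gamma\) is a hemisphere and \(\cA=\pi^2R^3\). For a strip
of width \(\ell\) and depth \(z_*\), the first integral is
\(u=(z/z_*)^3\). With
\begin{equation}
I_a=\int_0^{\pi/2}\sin^a\theta\,d\theta
=\frac12B\!\left(\frac{a+1}{2},\frac12\right),
\label{eq:Ia}
\end{equation}
one finds \(\ell=\frac23z_*I_{1/3}\) and
\(\cA/V_2=\frac23z_*I_{-2/3}\). Thus
\begin{equation}
\nu_{\rm ball}=\frac{3\pi}{8}\simeq1.178,
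\qquad
\nu_{\rm strip}=\frac{I_{-2/3}}{2I_{1/3}}
=\frac{\Gamma(1/6)^2}{12\,\Gamma(2/3)^2}\simeq1.408 .
\label{eq:values}
\end{equation}
These values and \(\sigma\) agree exactly with eqs.~(37) and (38) of the
arXiv version of ref.~\cite{CKU}.

\section{Shape dependence for convex regions}
\label{sec:convex}

For a smooth bounded convex region, \(\gamma\) is the graph of a concave
function over \(A\). Appendix~\ref{app:graphs} deduces this from
ref.~\cite{HSW}. In our notation,
\begin{equation}
u>0,\qquad\kappa\ge0 .
\label{eq:convex}
\end{equation}
To compare \(\cA\) with \(|A|\) we must integrate \(1-cu\) over
\(\gamma\) for a constant \(c\). The method is to write this function as
a divergence plus a term of definite sign.

\subsection{Two divergence identities}

Introduce the traceless symmetric tensor
\begin{equation}
K=z\kappa-u\,\mathbf 1,
\end{equation}
which is the shape operator of \(\gamma\) in the hyperbolic metric.
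Eq.~\eqref{eq:basic} gives
\begin{equation}
z\nabla u=K\tau+u\tau,
\qquad
z\nabla\tau=-u(K+u\,\mathbf 1),
\qquad
\dv(z\tau)=1-4u^2 .
\end{equation}
The Codazzi equation \(\dv\kappa=\nabla\tr\kappa\) gives
\begin{equation}
\dv K=\kappa\tau+z\nabla\!\left(\frac{3u}{z}\right)-\nabla u
=\frac{3}{z}K\tau .
\end{equation}
Consequently \(\dv(zK\tau)=4K(\tau,\tau)-u|K|^2\). For any smooth
functions \(\psi(u)\) and \(\chi(u)\), we obtain
\begin{align}
\dv(\psi z\tau)
&=(1-4u^2)\psi+\psi'\left[K(\tau,\tau)+u(1-u^2)\right],
\label{eq:id1}\\
\dv(\chi zK\tau)
&=(4\chi+u\chi')K(\tau,\tau)-u\chi|K|^2+\chi'|K\tau|^2 .
\label{eq:id2}
\end{align}
Both vector fields are \(O(z)\) near the boundary, since \(\gamma\) is
\(C^2\) there. Both right-hand sides therefore integrate to zero.

\subsection{Lower bound: the ball}

Appendix~\ref{app:functions} constructs a smooth function \(\psi\) on
\([0,1]\) with
\begin{equation}
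(4u^2-1)\psi-u(1-u^2)\psi'=1-\frac{3\pi}{4}u,
\qquad
\psi'>0,\qquad\psi''<0 .
\label{eq:psi}
\end{equation}
Set \(\chi(u)=\int_0^1s^3\psi'(su)\,ds\). Then
\begin{equation}
4\chi+u\chi'=\psi',\qquad\chi>0,\qquad\chi'<0 .
\end{equation}
When eq.~\eqref{eq:id1} is subtracted from eq.~\eqref{eq:id2}, the terms
linear in \(K\) cancel:
\begin{equation}
\dv\left(\chi zK\tau-\psi z\tau\right)
=1-\frac{3\pi}{4}u-u\chi|K|^2+\chi'|K\tau|^2 .
\end{equation}
Integration over \(\gamma\) gives an exact expression for the excess over
the ball,
\begin{equation}
\cA-\frac{3\pi}{4}|A|
=\int_\gamma\left(u\chi\,|K|^2+|\chi'|\,|K\tau|^2\right)dA .
\label{eq:deficit}
\end{equation}
The integrand is non-negative because \(u>0\). Hence
\(\nu\ge\nu_{\rm ball}\). Equality forces \(K=0\), so that \(\gamma\) is
totally geodesic and \(A\) is a ball.

Only the first condition in eq.~\eqref{eq:convex} was used. The lower
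bound therefore holds whenever the RT surface is a graph. By
appendix~\ref{app:graphs}, this includes all strictly star-shaped regions
whose boundary has non-negative mean curvature.

\subsection{Upper bound: the strip}

The bracket in eq.~\eqref{eq:id1} equals \(z\kappa(\tau,\tau)\). Since
\(\kappa\ge0\),
\begin{equation}
z\kappa(\tau,\tau)\le z\,(\tr\kappa)\,|\tau|^2=3u(1-u^2).
\label{eq:trace}
\end{equation}
Appendix~\ref{app:functions} constructs a second smooth function,
\(\eta\), with
\begin{equation}
(1-4u^2)\eta+3u(1-u^2)\eta'=2\nu_{\rm strip}\,u-1,
\qquad
\eta'>0 .
\label{eq:eta}
\end{equation}
Integrating eq.~\eqref{eq:id1} with \(\eta\) in place of \(\psi\) gives
\begin{equation}
2\nu_{\rm strip}|A|-\cA
=\int_\gamma\eta'\left[3u(1-u^2)-z\kappa(\tau,\tau)\right]dA\ge0 .
\end{equation}
Equality in eq.~\eqref{eq:trace} would require \(\kappa\) to vanish along
the level sets of \(z\). These would then be planar, which is impossible
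for closed surfaces. The inequality is thus strict for bounded regions.
Appendix~\ref{app:graphs} shows that it is saturated in the limit of wide
flat convex bodies. Altogether,
\begin{equation}
\boxed{
\frac{3\pi}{8}\le\nu(A)<\frac{\Gamma(1/6)^2}{12\,\Gamma(2/3)^2}
\quad\text{for smooth bounded convex }A .
}
\label{eq:sharp}
\end{equation}
Both constants are optimal, and the lower one is attained only by balls.

\section{Shape dependence for unions of strips}
\label{sec:strips}

Let \(C_0\) be a strip of width \(L\). Obtain \(C_{n+1}\) from \(C_n\) by
deleting the middle fifth of each strip. Then \(C_n\) consists of \(2^n\)
strips of width \(a_n=(2/5)^nL\), and the gaps created at the last step
have width \(a_n/2\). RT surfaces of several strips were studied in
ref.~\cite{BCS}. We determine the one needed here directly.

Take the transverse directions to be periodic. The hyperbolic area of any
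competing surface is at least the integral, over those directions, of the
\(z^{-3}\)-weighted length of its slices. It therefore suffices to
minimise over curves in the \((x,z)\) plane. An arc joining two endpoints
a distance \(h\) apart has renormalised area
\begin{equation}
-\frac{kV_2}{h^2},
\qquad
k=4\pi^{3/2}\left[\frac{\Gamma(2/3)}{\Gamma(1/6)}\right]^3\simeq0.3207,
\label{eq:k}
\end{equation}
whereas a line running to \(z=\infty\) contributes zero
\cite{RT,CKU}. We must thus maximise \(\sum h^{-2}\) over all pairings of
the endpoints, allowing some to remain unpaired.

Consider the two endpoints of a gap of width \(a_n/2\). Every other
endpoint is at least \(a_n\) away from each of them. If they are not
paired together, their arcs contribute at most \(2/a_n^2\). Removing
those arcs and pairing the two points gives \(4/a_n^2\), which is larger.
Every optimal pairing therefore spans all the newest gaps. The remaining
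endpoints are those of \(C_{n-1}\), and the argument repeats. By
induction, the RT surface consists of one arc over each gap and one outer
arc of width \(L\). It is the unique minimiser, so the first-order
formula applies.

An arc of width \(h\) has flat area \(2\nu_{\rm strip}hV_2\). The gaps
have total width \(L-(4/5)^nL\), and \(|C_n|=(4/5)^nLV_2\). Hence
\begin{equation}
\boxed{
\nu(C_n)=\nu_{\rm strip}\left[2\left(\frac54\right)^n-1\right].
}
\label{eq:cantor}
\end{equation}
The volume coefficient is unbounded. Deleting material from the region
enlarges the flavour volume term, because it adds arcs to the RT surface
and removes none.

The case \(n=1\) gives a statement at finite size. Take two strips of
width \(\ell\) separated by \(\ell/2\), and write \(S(h)\) for
\(S_\fl^{(1)}\) of one strip of width \(h\). The flavour contribution to
the mutual information is
\begin{equation}
I_\fl^{(1)}=2S(\ell)-S(\ell/2)-S(5\ell/2).
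\end{equation}
Its zero-density part is \(\frac{27}{25}\pi T_0kV_2/\ell^2\), by
eqs.~\eqref{eq:variation} and \eqref{eq:k}. For the rest, we apply the
upper bound of eq.~\eqref{eq:twosided} to the first term and the lower
bound to the other two, with \(|\partial A|=2V_2\). In terms of
\(y=q^{1/3}\ell\),
\begin{equation}
\frac{I_\fl^{(1)}}{\pi T_0\,q^{2/3}V_2}
\le\frac{27k}{25y^2}+B\!\left(\frac23,\frac56\right)-\nu_{\rm strip}\,y
<\frac{0.347}{y^2}+1.725-1.408\,y .
\end{equation}
The last expression decreases with \(y\) and is negative at \(y=1.4\).
Therefore
\begin{equation}
\boxed{
I_\fl^{(1)}<0\quad\text{for}\quad q^{1/3}\ell\ge1.4 .
}
\label{eq:negative}
\end{equation}
The mutual information of the full theory remains positive, since its
\(O(N_c^2)\) part dominates in the probe regime.

\section{Comparison with minimal-surface prescriptions}
\label{sec:comparison}

We can now test the whole class \eqref{eq:prescription}. There are three
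separate obstructions, collected in table~\ref{tab:comparison}.

\subsection{Two strips of finite width}

By subadditivity, every renormalised prescription assigns a non-negative
mutual information to separated regions. Eq.~\eqref{eq:negative} shows
that the flavour EE does not. Hence
\begin{equation}
\boxed{
\text{no minimal-surface prescription equals }S_\fl^{(1)} .
}
\end{equation}
This holds for every positive normalisation and every choice of local
counterterms. It involves no large-region limit, since the counterexample
has a size of order \(q^{-1/3}\).

\subsection{Convex regions}

One might still hope for agreement on simple regions, whose RT surface
is a single cap. At fixed cutoff, define the volume coefficient of a
prescription on a smooth bounded region by
\begin{equation}
s(A)=\limsup_{\lambda\to\infty}\frac{\cS_\epsilon(\lambda A)}{|\lambda A|}.
\end{equation}
It is finite and non-negative by eq.~\eqref{eq:crude}. The corresponding
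coefficient of the flavour EE is \(\nu(A)s_0\). Indeed, at fixed
\(\epsilon\) the zero-density term, the part of \(\Delta S\) removed by
the cutoff and any local counterterms are all \(O(\lambda^2)\).

The coefficient \(s(A)\) does not depend on \(A\). To see this, take a
second shape \(A'\) and \(\delta>0\). By the Vitali covering theorem,
\(A\) contains finitely many translated and rescaled copies \(A_i'\) of
\(A'\), with disjoint closures, whose complement \(E\) in \(A\) has
volume less than \(\delta\). Eqs.~\eqref{eq:subadd} and \eqref{eq:crude}
give
\begin{equation}
\cS_\epsilon(\lambda A)\le\sum_i\cS_\epsilon(\lambda A_i')
+C_\epsilon\left(\lambda^3\delta+\lambda^2|\partial E|\right).
\end{equation}
Divide by \(\lambda^3|A|\), let \(\lambda\to\infty\) and then let
\(\delta\to0\). This yields \(s(A)\le s(A')\). Exchanging the two shapes
gives equality.

By eq.~\eqref{eq:sharp}, a prescription whose volume term is correct for
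balls therefore underestimates that of every other smooth convex region.
For any weight, the supremum of the relative error over convex regions is
at least
\begin{equation}
\frac{\nu_{\rm strip}-\nu_{\rm ball}}{\nu_{\rm strip}+\nu_{\rm ball}}
\simeq0.089 .
\end{equation}

\subsection{Unions of strips}

Finally, one might ask only for agreement up to a constant factor.
Suppose that a renormalised prescription has a finite, positive volume
coefficient \(s\) on a single strip. Otherwise it already fails there.
Subadditivity on the \(2^n\) separated components bounds its coefficient
on \(C_n\) by the same number \(s\). By eq.~\eqref{eq:cantor}, the flavour
coefficient exceeds this by at least the factor
\begin{equation}
\frac{\nu_{\rm strip}s_0}{s}\left[2\left(\frac54\right)^n-1\right],
\end{equation}
which diverges with \(n\). No prescription reproduces the flavour volume
term within any fixed factor.

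\begin{table}[t]
\centering
{\small
\begin{tabular}{@{}lll@{}}
\toprule
Quantity & Flavour EE & Any prescription \eqref{eq:prescription} \\
\midrule
Volume coefficient, ball & \(\nu_{\rm ball}\,s_0\) & \(s\) \\
Volume coefficient, other convex region &
strictly between \(\nu_{\rm ball}\,s_0\) and \(\nu_{\rm strip}\,s_0\) &
the same \(s\) \\
Volume coefficient, \(C_n\) relative to \(C_0\) &
\(2(5/4)^n-1\) & at most \(1\) \\
Mutual information, eq.~\eqref{eq:negative} & negative & non-negative \\
\bottomrule
\end{tabular}
}
\caption{
The leading flavour EE against the class of minimal-surface
prescriptions. The bare OSM area of ref.~\cite{Oka1} is a member of the
class with \(s=0\).
}
\label{tab:comparison}
\end{table}

\section{Discussion}
\label{sec:discussion}

The mismatch found in ref.~\cite{Oka1} is not caused by the singular
infrared end of the OSM or by the omission of a coupling factor. It is
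caused by minimisation. A minimised non-negative functional is
subadditive, whereas the flavour EE is the first-order change of a
subadditive quantity and need not be subadditive itself. At finite density it
violates subadditivity by arbitrarily large factors. For the same reason
it cannot be the von Neumann entropy of a separate flavour system, with
spatial subregions corresponding to tensor factors. Mutual informations
computed from OSM minimal surfaces, as in ref.~\cite{PRG}, thus cannot in
general be identified with the flavour correction to the boundary mutual
information.

The functional that does work is eq.~\eqref{eq:weight}. Open-string data
supply its weight through eq.~\eqref{eq:helmholtz}, and the closed-string
metric supplies its surface. Any replica construction that agrees with
the linearised backreaction has to reproduce it.

The bare OSM area does retain one exact relation to the entropy. A single
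disconnected sheet has renormalised area
\(\frac16B(-\frac13,\frac56)q^{2/3}=-\frac14B(\frac23,\frac56)q^{2/3}\)
per unit boundary area \cite{Oka1}, which is \(-\sigma/(\pi T_0)\). With
the normalisation \(\pi T_0/2\) fixed at zero density, this is precisely
half of the area term in eq.~\eqref{eq:large}.

Our results have definite limits. They concern the static, massless,
zero-temperature state at first order in \(t_0\). That is enough to
exclude a general minimal-surface prescription, but it does not determine
the entropy of a driven state. The exclusion applies to any rule that is
subadditive on separated regions. It does not apply to differences of two
minimal areas, and it could not, since the flavour EE is a limit of such
differences. We have proved that the ball minimises \(\nu\) only among
regions whose RT surface is a graph. Where the surface overhangs, \(u\)
is negative and the sign argument of eq.~\eqref{eq:deficit} fails. For
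such regions we have only eq.~\eqref{eq:nu1}, and whether
\(\nu\ge3\pi/8\) holds for all shapes remains open.

\appendix

\section{The area coefficient}
\label{app:area}

Exchange the order of integration in eq.~\eqref{eq:D}, rescale \(s\) by
\(q^{-1/3}\) and integrate by parts twice. All boundary terms vanish,
and
\begin{align}
q^{-2/3}\int_0^\infty D\,dh
&=\frac12\int_0^\infty\frac{1+s^3-\sqrt{1+s^6}}{s^3}\,ds
=\frac34\int_0^\infty\left(1-\frac{s^3}{\sqrt{1+s^6}}\right)ds
\nonumber\\
&=\frac94\int_0^\infty\frac{s^3\,ds}{(1+s^6)^{3/2}}
=\frac38B\!\left(\frac23,\frac56\right).
\end{align}
Multiplication by \(2\pi T_0/3\) gives \(\sigma\) in
eq.~\eqref{eq:twosided}. The beta function is approximately \(1.7247\).

\section{Minimal graphs over convex regions}
\label{app:graphs}

A graph \(z=f(\vec x)\) over \(A\) is minimal in \(\mathbb H^4\) and
anchored on \(\partial A\) if
\begin{equation}
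\Delta f-\frac{f_if_jf_{ij}}{1+|\nabla f|^2}+\frac3f=0,
\qquad
f>0\ \text{in }A,
\qquad
f=0\ \text{on }\partial A .
\label{eq:dirichlet}
\end{equation}
We use two published results. If \(A\) is a bounded \(C^2\) domain whose
boundary has non-negative mean curvature, eq.~\eqref{eq:dirichlet} has a
unique solution \(f_A\in C(\bar A)\cap C^\infty(A)\) \cite{Lin}. If \(A\)
is any bounded convex domain, the same is true and \(f_A\) is concave
(ref.~\cite{HSW}, theorem~3.1). Since \(3/f\) is decreasing, the maximum
principle gives \(f_A\le f_{A'}\) whenever \(A\subset A'\).

\subsection{The graph is the RT surface}

We recall the standard uniqueness argument for star-shaped boundaries
\cite{HardtLin}. Suppose that \(A\) is strictly star-shaped about the
origin, so that \(\bar A\subset\lambda A\) for all \(\lambda>1\). Every
bounded convex domain has this property about an interior point. Let
\(W\) and \(W'\) be the regions enclosed by two minimal hypersurfaces
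anchored on \(\partial A\).

Dilations are hyperbolic isometries, and \(W'\subset\lambda W\) for large
\(\lambda\). Now decrease \(\lambda\). A first contact at some
\(\lambda>1\) would be a tangency at \(z>0\). By the strong maximum
principle two components would then coincide, although their anchors are
disjoint. Hence \(W'\subset W\), and by symmetry \(W'=W\). The graph of
\(f_A\) is therefore the RT surface, which proves
eq.~\eqref{eq:convex} and the extension stated below
eq.~\eqref{eq:deficit}.

\subsection{The strip value is approached}

Let \(Q_L=(-\frac12,\frac12)\times(-L,L)^2\). The functions \(f_{Q_L}\)
increase with \(L\) and are bounded by the profile \(f_{\rm strip}\) of
the strip of unit width. Concavity bounds their gradients locally, so by
interior elliptic estimates their limit solves the equation in
\eqref{eq:dirichlet}. The limit is invariant under transverse
translations, because each translate of \(Q_L\) lies in a larger box. It
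is positive inside the strip and vanishes on its boundary. It therefore
equals \(f_{\rm strip}\).

Choose smooth convex regions \(A_L\) with
\(Q_L\subset A_L\subset Q_{L+1}\). Near a point whose transverse distance
from the rim is large, \(f_{A_L}\) lies between a translate of
\(f_{Q_r}\), with \(r\) large, and \(f_{\rm strip}\). Local uniform
convergence of concave functions to a smooth limit implies convergence of
their gradients. Thus \(u=(1+|\nabla f|^2)^{-1/2}\) tends to its strip
value away from the rim. On a graph \(u\,dA=d^3x\), so
eq.~\eqref{eq:moments} gives
\begin{equation}
\nu(A)=\frac{2}{|A|}\int_Au\,d^3x .
\end{equation}
Since \(0<u\le1\), and the neighbourhood of the rim has a vanishing share
of the volume, \(\nu(A_L)\to\nu_{\rm strip}\).

\section{The two auxiliary functions}
\label{app:functions}

\subsection{The function for the ball}

For \(u>-1\), let
\begin{equation}
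P(u)=\int_0^\infty\frac{dr}{(\cosh r+u\sinh r)^3}.
\end{equation}
Then \(P(0)=\pi/4\). Differentiation under the integral shows that
\(P''>0\) and \(P'''<0\). It also gives
\begin{equation}
(1-u^2)P'-3uP
=\int_0^\infty\partial_r(\cosh r+u\sinh r)^{-3}\,dr=-1 .
\end{equation}
Define
\begin{equation}
\psi(u)=\frac{P(u)-P(0)}{u}=\int_0^1P'(su)\,ds .
\end{equation}
The second form shows that \(\psi\) is smooth, with \(\psi'>0\) and
\(\psi''<0\). The first gives
\begin{equation}
(4u^2-1)\psi-u(1-u^2)\psi'
=3u\,(u\psi)-(1-u^2)(u\psi)'
=1-3uP(0),
\end{equation}
which is eq.~\eqref{eq:psi}.

\subsection{The function for the strip}

With \(I_a\) as in eq.~\eqref{eq:Ia}, define
\begin{equation}
\eta(u)=-\frac{1}{I_{1/3}}\int_0^{\pi/2}
\frac{\sin^{1/3}\theta}{1+u\sin\theta}\,d\theta .
\end{equation}
This function is smooth and strictly increasing on \([0,1]\). For \(u<1\)
it has the expansion \(\sum_mb_mu^m\), with
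\(b_m=(-1)^{m+1}I_{m+1/3}/I_{1/3}\). The coefficient of \(u^m\) on the
left of eq.~\eqref{eq:eta} is
\begin{equation}
(3m+1)\,b_m-(3m-2)\,b_{m-2},
\qquad
b_{-1}=b_{-2}=0 .
\end{equation}
For \(m\ge2\) it vanishes, by the recursion \(aI_a=(a-1)I_{a-2}\). For
\(m=0\) it is \(-1\). For \(m=1\) it is
\(4I_{4/3}/I_{1/3}=I_{-2/3}/I_{1/3}=2\nu_{\rm strip}\). This proves
eq.~\eqref{eq:eta} for \(u<1\), and continuity extends it to \(u=1\).

\end{document}
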